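\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Reducing arbitrary channel couplings to ideal coupling in chaotic
scattering:\\ Exact statistics of time delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reduce the statistics of proper delay times in a chaotic system with $M$
inequivalent, arbitrarily coupled channels to that at ideal coupling, for all
three Dyson classes. The spherical transform of their joint distribution is a
product of gamma functions times one spherical function of the transmission
coefficients. For broken time-reversal symmetry this gives the joint density,
a Pfaffian formula for the distribution of the Wigner time delay, and all
finite Schur moments in closed form. We prove the conjecture of Novaes and
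Kuipers that self-conjugate Schur moments do not depend on the coupling, and
extend it to unequal channels and to the other symmetry classes.
\end{abstract}

\maketitle

Random matrix theory accounts for the universal fluctuations seen in
scattering from chaotic systems, see Refs.~\cite{BeenRev,FS26} for reviews. In
its Hamiltonian formulation one writes the $M\times M$ scattering matrix
through the reaction matrix $K$,
\begin{equation}\label{SK}
S(E)=\frac{1-iK(E)}{1+iK(E)}\,,\qquad K(E)=\gamma^{1/2}K_0(E)\,\gamma^{1/2}\,.
\end{equation}
Here $K_0$ belongs to the ideally coupled system (we work at the band center),
and $\gamma=\mathrm{diag}(\gamma_1,\ldots,\gamma_M)>0$ contains the coupling
constants. The same relation results if an energy-independent barrier is placed
in front of an ideally coupled cavity \cite{B95,BFB}. It is convenient to trade
the transmission coefficients $T_c=4\gamma_c/(1+\gamma_c)^2$ for
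\begin{equation}
g_c=2/T_c-1=(\gamma_c+\gamma_c^{-1})/2\ge1\,.
\end{equation}
The entries of $K$ are real, complex, or quaternion for the symmetry index
$\beta=1,2,4$, with $\beta=2$ describing broken time-reversal symmetry (TRS).
For $\beta=4$ each Kramers pair is counted once. The duration of scattering is
measured by the Wigner-Smith matrix $Q=-i\hbar(\partial S/\partial E)S^\dagger$.
Its eigenvalues $q_1,\ldots,q_M$ are the proper delay times, and $t/M$, with
$t=\tr Q$, is the Wigner time delay. All times below are in units of the
Heisenberg time.

At ideal coupling, $\gamma=1$, the problem was solved by Brouwer, Frahm, and
Beenakker \cite{BFB}. The scattering matrix $S_0$ then belongs to the circular
ensemble (CE). The symmetrized time-delay matrix
$Q_0=-i\hbar S_0^{-1/2}(\partial S_0/\partial E)S_0^{-1/2}$ is positive, is
independent of $S_0$, and has the density
\begin{equation}\label{W0}
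W_0(Q_0)\propto(\det Q_0)^{-3\beta M/2-2+\beta}\,e^{-(\beta/2)\tr Q_0^{-1}}\,.
\end{equation}
This result and Eq.~(\ref{SK}) are our only physical input.

Much less is known at nonideal coupling. For statistically equivalent channels,
Savin, Fyodorov, and Sommers \cite{SFS01} mapped the scattering phases onto
those of the CE and obtained the statistics of the partial time delays (the
energy derivatives of the phases). Supersymmetry gave the variance of $t$
\cite{LSSS,FS97} and the mean density of the proper delay times \cite{SSS01}.
Grabsch, Savin, and Texier \cite{GST18} extended the mapping to the whole
time-delay matrix and expressed its distribution as a matrix integral. For
$\beta=2$ and equal couplings they reduced the Laplace transform of the
distribution of $t$ to an $M$-fold integral of a ratio of determinants, and
analyzed it at weak coupling. For the same case, Novaes and Kuipers \cite{NK23}
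conjectured from semiclassics that the averages of Schur polynomials of $Q$ with
self-conjugate partitions do not depend on the coupling. Most recently, Araujo
\cite{A26} showed, again for $\beta=2$ and equal couplings, that each Schur
moment is its ideal value times a CE average. He expressed a generating function
of these averages as a Toeplitz determinant and evaluated them for one-row and
one-column partitions. The conjecture and the cases $\beta=1,4$ were left open.

In this paper we identify the coupling-dependent factor for every $\beta$, every
$M$, and arbitrary unequal $T_c$. We do so for complex exponents, which gives
access to distributions as well as moments. Write a positive matrix as
$Y=LL^\dagger$, with $L$ lower triangular and $L_{jj}>0$, and define for
$s\in\mathbb{C}^M$
\begin{equation}\label{Phi}
D_s(Y)=\prod_{j=1}^M L_{jj}^{2s_j}\,,\qquad
\Phi_s(Y)=\int\!dO\,D_s(OYO^\dagger)\,.
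\end{equation}
The integral runs over the orthogonal, unitary, or symplectic group, so that
$\Phi_s$ depends only on the eigenvalues. If $s$ is a partition $\lambda$, then
$\Phi_\lambda(Y)=C_\lambda(Y)/C_\lambda(1)$, where $C_\lambda$ are the Jack
polynomials with parameter $2/\beta$, normalized by
$\sum_{|\lambda|=n}C_\lambda(Y)=(\tr Y)^n$ \cite{FK}. We also use the shifted
exponents
\begin{equation}\label{z}
z_j=s_j-\tfrac12-\tfrac{\beta}{2}(j-1)\,,
\end{equation}
and denote by $z^0$ their values at $s=0$.

Our main statement is the following. For any $0<T_c\le1$ and
$\re z_j<(\beta M+1)/2$,
\begin{equation}\label{main}
\langle\Phi_s(Q)\rangle=G(z)\,F_z(g_1,\ldots,g_M)\,,\qquad
G(z)=\prod_{j=1}^M\Bigl(\frac{\beta}{2}\Bigr)^{s_j}
\frac{\Gamma\bigl(\frac{\beta M+1}{2}-z_j\bigr)}
{\Gamma\bigl(\frac{\beta M+1}{2}-z^0_j\bigr)}\,.
\end{equation}
Here $G$ is the value at ideal coupling, and $F_z$ is the zonal spherical
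function of the symmetric space
\begin{equation}\label{spaces}
\frac{Sp(2M,\mathbb{R})}{U(M)}\,,\qquad
\frac{SU(M,M)}{S(U(M)\times U(M))}\,,\qquad
\frac{SO^*(4M)}{U(2M)}
\end{equation}
for $\beta=1,2,4$, with spectral parameter $2z$ and radial coordinates $r_c$
given by $g_c=\cosh2r_c$. In particular, $F_z(1,\ldots,1)=1$, and $F_z$ is
unchanged by any permutation of the $z_j$ and by the change of sign of any of
them. The domain of validity contains the lines
$\re z_j=-\frac12-\frac{\beta}{4}(M-1)$, on which the spherical transform is
inverted \cite{FK}. Equation (\ref{main}) therefore determines the joint
distribution of the proper delay times.

To prove the statement we start from the mapping of Ref.~\cite{GST18}, which we
rederive. By Eq.~(\ref{SK}), $Q$ is similar to $-2\hbar K'(1+K^2)^{-1}$, the
prime denoting the energy derivative. At ideal coupling one has
$-2\hbar K_0'=(1+K_0^2)^{1/2}Q_0(1+K_0^2)^{1/2}$. Inserting
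$K=\gamma^{1/2}K_0\gamma^{1/2}$, we see that $Q$ has the same spectrum as
$A^{1/2}Q_0A^{1/2}$, where
\begin{equation}\label{A}
A^{-1}=(1+K_0^2)^{-1/2}\,(\gamma^{-1}+K_0\gamma K_0)\,(1+K_0^2)^{-1/2}\,.
\end{equation}
The matrix $A$ is a function of $S_0$ and hence independent of $Q_0$. For given
$\gamma$, both $A$ and $A^{-1}$ are bounded.

The average now factorizes by the standard product property of $\Phi_s$
\cite{FK}. Take an independent Haar-distributed $O$ and write
$OAO^\dagger=LL^\dagger$, so that $OA^{1/2}=LO'$ with unitary $O'$. The density
(\ref{W0}) being rotationally invariant, $OA^{1/2}Q_0A^{1/2}O^\dagger$ has the
same distribution as $LQ_0L^\dagger$. For triangular $L$ one has
$D_s(LQ_0L^\dagger)=D_s(LL^\dagger)D_s(Q_0)$, and therefore
\begin{equation}\label{fact}
\langle\Phi_s(Q)\rangle=\langle D_s(Q_0)\rangle\,\langle D_s(OAO^\dagger)\rangle\,.
\end{equation}
For Schur polynomials and equal couplings this is the factorization of
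Ref.~\cite{A26}. The first factor follows from the Bartlett decomposition of the
Wishart matrix $Q_0^{-1}$. The inverse squares of the diagonal entries of the
triangular factor of $Q_0$ are independent gamma variables, with rate $\beta/2$
and shapes $1+\beta(M+j-1)/2$. This gives $G(z)$ and the stated condition on
$\re z_j$.

The key step is to recognize the second factor in Eq.~(\ref{fact}). We realize
the spaces (\ref{spaces}) as the half-space of matrices $Z=X+iY$, with $X$ and
$Y>0$ Hermitian matrices of the given symmetry class \cite{FK}. The isotropy
group $\mathcal{K}$ of the point $Z=i$ acts by
\begin{equation}
k\cdot Z=(uZ+v)(u-vZ)^{-1}\,,\qquad uu^\dagger+vv^\dagger=1\,,\quad
uv^\dagger=vu^\dagger\,,
\end{equation}
where $u$ and $v$ are real, complex, or quaternion matrices. The usual
transformation rule of the imaginary part gives, at $Z=i\gamma$,
\begin{equation}\label{Im}
[\im(k\cdot i\gamma)]^{-1}=(u-iv\gamma)\gamma^{-1}(u^\dagger+i\gamma v^\dagger)
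=u\gamma^{-1}u^\dagger+v\gamma v^\dagger\,.
\end{equation}
For almost all $k$ the matrix $K_0=u^{-1}v$ exists and is Hermitian, and
$u=O(1+K_0^2)^{-1/2}$ with unitary $O$. Comparison with Eq.~(\ref{A}) shows that
$\im(k\cdot i\gamma)=OAO^\dagger$.

Let $k$ be Haar distributed. Invariance under the left shifts
$(u,v)\to(O_1u,O_1v)$ makes $O$ Haar distributed and independent of $K_0$. A
right shift by $(u_1,v_1)$ acts on
$S_0=(1-iK_0)/(1+iK_0)=(u+iv)^{-1}(u-iv)$ as
$S_0\to(u_1+iv_1)^{-1}S_0(u_1-iv_1)$. These are precisely the transformations
whose unique invariant measure is the CE. Thus $(O,K_0)$ has the distribution
required in Eq.~(\ref{fact}), and
\begin{equation}\label{HC}
\langle D_s(OAO^\dagger)\rangle=\int_{\mathcal{K}}\!dk\,
D_s\bigl(\im(k\cdot i\gamma)\bigr)\,.
\end{equation}

The point $X+iLL^\dagger$ is obtained from $i$ by the map
$Z\to LZL^\dagger+X$, so its Iwasawa coordinates are $H_j=\ln L_{jj}$. The
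entries of $X$ carry the roots $H_i+H_j$ ($i>j$) and $2H_j$, with multiplicities
$\beta$ and $1$. The off-diagonal entries of $L$ carry the roots $H_i-H_j$
($i>j$), with multiplicity $\beta$. The half-sum of these roots has components
$\rho_j=1+\beta(j-1)$. By Eq.~(\ref{z}), the integrand of Eq.~(\ref{HC}) is then
$\exp\sum_j(2z_j+\rho_j)H_j$. This is Harish-Chandra's integral for the
spherical function with parameter $2z$, taken at $r_c=\frac12\ln\gamma_c$. It is
invariant under the Weyl group, which here consists of the permutations and sign
changes of the $z_j$ (Ref.~\cite{Helg}, Chap.~IV, Theorem 4.3). This completes
the proof of Eq.~(\ref{main}).

The spaces (\ref{spaces}) are those of the transfer matrices of the barrier.
Their spherical functions are familiar from disordered wires \cite{DMPK}, since
they diagonalize the operator of the Dorokhov-Mello-Pereyra-Kumar equation:
\begin{equation}
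\frac1J\sum_c\frac{\partial}{\partial g_c}(g_c^2-1)J
\frac{\partial F_z}{\partial g_c}=\sum_j\bigl[z_j^2-(z^0_j)^2\bigr]F_z\,,
\qquad J=\prod_{c<c'}|g_c-g_{c'}|^\beta\,.
\end{equation}

Let us first draw three consequences that hold in all symmetry classes. The
first is a family of sum rules. Since $F_{z^0}=1$, the symmetry of $F_z$ implies
\begin{equation}\label{sumrule}
\langle\Phi_s(Q)\rangle=\langle\Phi_s(Q_0)\rangle\quad\mbox{for all }T_c\,,
\qquad\mbox{whenever }\{|z_j|\}=\{|z_j^0|\}
\end{equation}
for real $s$. The partition $(1)$ gives the known independence of the mean
delay. Further examples are $(2,2,1)$ and $(2,2,2)$ for $\beta=1$, $M\ge3$, and
$(3,2)$ and $(3,3)$ for $\beta=4$, $M\ge2$. For $\beta=2$, let
$a_i=\lambda_i-i$ and $b_i=\lambda_i'-i$ be the Frobenius coordinates of
$\lambda$, with $\lambda'$ the conjugate partition. Then
[Ref.~\cite{Mac}, Eq.~(I.1.7)]
\begin{equation}\label{Frob}
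\{z_j\}=\{a_i+\tfrac12\}\cup
\{-k-\tfrac12:\ 0\le k\le M-1,\ k\ne b_1,b_2,\ldots\}\,.
\end{equation}
If $\lambda=\lambda'$, the lists $a$ and $b$ coincide and
Eq.~(\ref{sumrule}) applies. This proves the conjecture of Ref.~\cite{NK23},
and shows that it does not require equal couplings. The complement symmetry
found in Ref.~\cite{A26} is the simultaneous change of all signs.

The second consequence is the complete expansion about ideal coupling. For
$|z_j|=\kappa_j+\frac12+\frac\beta2(M-j)$, with $\kappa$ a partition, $F_z$ is
the multivariate Jacobi polynomial orthogonal with weight $J$ on $[-1,1]^M$
\cite{HO}. The binomial formula of Okounkov and Olshanski \cite{OO} reads, in
our normalization,
\begin{equation}\label{binom}
F_z(g)=\sum_\mu\frac{C^*_\mu(z)\,C_\mu(\xi)}
{|\mu|!\;C_\mu(1)\prod_j\bigl(1+\frac\beta2(M-j)\bigr)_{\mu_j}}\,,\qquad
\xi_c=\frac{1-T_c}{T_c}\,.
\end{equation}
Here $(x)_n$ is the rising factorial. The polynomial $C^*_\mu$ is the unique
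symmetric polynomial in the $z_j^2$ that has leading part
$C_\mu(z_1^2,\ldots,z_M^2)$ and vanishes at the above points for all
$|\kappa|<|\mu|$. By Eq.~(\ref{HC}), every Taylor coefficient of $F_z$ is a
polynomial in $z$, and such a polynomial is fixed by its values at those points.
Hence Eq.~(\ref{binom}) is the Taylor series of $F_z$ for all $z$. For example,
for $\lambda_1<1+\beta M/2$,
\begin{equation}
\frac{\langle C_\lambda(Q)\rangle}{\langle C_\lambda(Q_0)\rangle}
=1+\frac{\sum_j\lambda_j[\lambda_j-1-\beta(j-1)]}{M[1+\beta(M-1)/2]}
\sum_c\xi_c+O(\xi^2)\,.
\end{equation}

The third consequence concerns weak coupling, $\gamma=\epsilon w$ with
$\epsilon\to0$. Equation (\ref{A}) shows that $A/\epsilon$ tends to
$(1+K_0^2)^{1/2}w(1+K_0^2)^{1/2}$, so the spectrum of $Q/\epsilon$ converges in
distribution to that of some matrix $Q_*$. The matrix $K_0$ has the invariant
density $\propto\det(1+K_0^2)^{-1-\beta(M-1)/2}$. The argument leading to
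Eq.~(\ref{fact}) thus gives
$\langle\Phi_s(Q_*)\rangle=G(z)\Phi_s(w)\langle\Phi_s(1+K_0^2)\rangle$. Now
$(1+K_0^2)^{-1}=\im[-(K_0+i)^{-1}]$. Moreover,
$\det Y^{-1-\beta(M-1)/2}\Phi_s(Y)=\Phi_{s'}(Y^{-1})$, where
$z_j'=-z_{M+1-j}$ \cite{FK}. The remaining average is therefore the
Gindikin-Karpelevich integral over the roots $H_i+H_j$ and $2H_j$
(Ref.~\cite{Helg}, Chap.~IV, Sec.~6). For $\re z_j<0$ it yields
\begin{equation}\label{weak}
\langle\Phi_s(Q_*)\rangle=G(z)\,\Phi_s(w)\,
\frac{\mathsf{c}(z)}{\mathsf{c}(z^0)}\,,\qquad
\mathsf{c}(z)=\prod_j\frac{\Gamma(-z_j)}{\Gamma(\frac12-z_j)}
\prod_{i<j}\frac{\Gamma(-z_i-z_j)}{\Gamma(\frac\beta2-z_i-z_j)}\,.
\end{equation}
For equal couplings, $\Phi_s(1)=1$, and the transform is a pure product of gamma
functions. It determines the whole scaling law of $t$ whose asymptotic regimes
were found in Ref.~\cite{GST18}.

We now turn to broken TRS, $\beta=2$, where both spherical functions are
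determinants. Let $\Delta(x)=\prod_{i<j}(x_i-x_j)$,
$\sigma_M=\prod_{j=1}^{M-1}j!$, and $\ell_j=s_j+M-j=z_j+M-\frac12$. The formulas
of Gelfand and Naimark \cite{Helg} and of Berezin and Karpelevich \cite{BK} are
\begin{equation}\label{dets}
\Phi_s(Q)=\sigma_M\frac{\det[q_i^{\ell_j}]}{\Delta(q)\Delta(\ell)}\,,\qquad
F_z(g)=2^{M(M-1)/2}\sigma_M^2\,
\frac{\det[P_{z_j-1/2}(g_c)]}{\Delta(g)\Delta(z^2)}\,,
\end{equation}
with $P_\nu$ the Legendre function. Coinciding arguments are treated by
continuity. To each channel we assign the function
\begin{equation}\label{h}
h_c(\tau)=\tau^{-2M-1}\int_0^\pi\frac{d\theta}{\pi}\,\eta_c^M\,
e^{-\eta_c/\tau}\,,\qquad \eta_c=g_c+\sqrt{g_c^2-1}\,\cos\theta\,.
\end{equation}
Up to a constant, $\tau^{M-1}h_c(\tau)$ is the density of partial time delays
for $M$ equivalent channels with transmission $T_c$ \cite{FS97,SFS01}. By
Laplace's integral for $P_\nu$, its Mellin transform is
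\begin{equation}
\tilde h_c(\ell)=\int_0^\infty\!d\tau\,\tau^\ell h_c(\tau)
=\Gamma(2M-\ell)\,P_{\ell-M}(g_c)\,.
\end{equation}
Since $\Delta(z^2)=\Delta(\ell)\prod_{i<j}(\ell_i+\ell_j+1-2M)$,
Eq.~(\ref{main}) becomes
\begin{equation}\label{star}
\left\langle\frac{\det[q_i^{\ell_j}]}{\Delta(q)}\right\rangle
=\frac{N_M}{\Delta(g)}\,
\frac{\det[\tilde h_c(\ell_j)]}{\prod_{i<j}(\ell_i+\ell_j+1-2M)}\,,\qquad
N_M=2^{M(M-1)/2}\prod_{j=1}^M\frac{(j-1)!}{(M+j-1)!}\,.
\end{equation}
Let $\mathcal{P}(q)$ be the joint density of the unordered proper delay times.
The function $\mathcal{P}/\Delta$ is antisymmetric, so the left-hand side is
$M!$ times its Mellin transform. Inverting along $\re\ell_j<0$, we obtain
\begin{equation}\label{jpdf}
\mathcal{P}(q)=\frac{N_M\,\Delta(q)}{M!\,\Delta(g)}
\int\prod_{j=1}^M\frac{d\ell_j}{2\pi i}\,q_j^{-\ell_j-1}\,
\frac{\det[\tilde h_c(\ell_j)]}{\prod_{i<j}(\ell_i+\ell_j+1-2M)}\,.
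\end{equation}

For the Wigner time delay the $M$-fold integration can be eliminated. Define the
antisymmetric matrix
\begin{equation}\label{B}
B_{cc'}(t)=t^{1-2M}\iint_{\tau,\tau'>0,\ \tau+\tau'<t}\!d\tau\,d\tau'\,
(\tau-\tau')(\tau+\tau')^{2M-2}\,h_c(\tau)\,h_{c'}(\tau')\,.
\end{equation}
For odd $M$, border it with $B_{c,M+1}=-B_{M+1,c}=h_c$ and $B_{M+1,M+1}=0$. With
a hat denoting the Laplace transform, we claim that for $p>0$
\begin{equation}\label{Pf}
\bigl\langle e^{-p\,\tr Q}\bigr\rangle
=\frac{N_M\,\Pf[\hat B_{cc'}(p)]}{p^{\,n_M}\prod_{c<c'}(g_{c'}-g_c)}\,,\qquad
n_M=\frac{M(M-1)}{2}-\Bigl\lfloor\frac M2\Bigr\rfloor\,.
\end{equation}

To show this, put $d\mu(\ell)=\Gamma(-\ell)p^\ell d\ell/2\pi i$ on a vertical
line with $\re\ell<0$, so that $\int d\mu(\ell)\,q^\ell=e^{-pq}$. Andr\'eief's
identity gives
\begin{equation}\label{Andr}
\frac{1}{M!}\int\prod_jd\mu(\ell_j)\,\Delta(\ell)\det[q_i^{\ell_j}]
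=\det\bigl[(q_i\partial_{q_i})^{M-j}e^{-pq_i}\bigr]
=(-p)^{M(M-1)/2}\Delta(q)\,e^{-p\,\tr Q}\,.
\end{equation}
We divide by $\Delta(q)$ and average with Eq.~(\ref{star}). The order of
integrations may be changed, because $|\Phi_s|\le\Phi_{\re s}$ and
$\Gamma(-\ell)$ decays exponentially along the contour. The integrand then
contains $\prod_{i<j}(z_i-z_j)/(z_i+z_j)$. By Schur's identity this product
equals $\Pf[(z_i-z_j)/(z_i+z_j)]$, bordered by ones for odd $M$. The formula of
de Bruijn \cite{dB} turns the $M$-fold integral, including the factor $1/M!$,
into the Pfaffian of
\begin{eqnarray}
\iint d\mu(\ell)\,d\mu(\ell')\,
\frac{(\ell-\ell')\,\tilde h_c(\ell)\tilde h_{c'}(\ell')}{\ell+\ell'+1-2M}
&=&p^{2M-1}\int_p^\infty\!dp'\,p'^{\,1-2M}\iint d\tau\,d\tau'\,(\tau-\tau')\,
h_c(\tau)h_{c'}(\tau')\,e^{-p'(\tau+\tau')}\nonumber\\
&=&p\,\hat B_{cc'}(p)\,.\label{kernel}
\end{eqnarray}
For odd $M$ the border is $\int d\mu\,\tilde h_c=\hat h_c(p)$. In the first line
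we used $p^{\alpha}/\alpha=-\int_p^\infty p'^{\,\alpha-1}dp'$ with
$\alpha=\ell+\ell'+1-2M$, $\re\alpha<0$, and replaced the factors $\ell$ and
$\ell'$ by $p'\partial_{p'}$ acting on $\hat h_c$ and $\hat h_{c'}$. In the
second we substituted $p'=pt/(\tau+\tau')$. Collecting the powers of $p$ gives
Eq.~(\ref{Pf}).

The Laplace transform is inverted at once. The density of $t$ is the Pfaffian of
$B_{cc'}(t)$, with products read as convolutions, integrated $n_M$ times from
zero and multiplied by $N_M/\prod_{c<c'}(g_{c'}-g_c)$. For $M=1$ it is
$h_1(t)$, the known one-channel result \cite{FS97}. For two arbitrarily coupled
channels it is simply
\begin{equation}
\mathcal{P}_2(t)=\frac{B_{12}(t)}{6(g_2-g_1)}\,.
\end{equation}
For equivalent channels one drops the product over $g_{c'}-g_c$ and replaces
$h_c$ by $\partial_g^{c-1}h/(c-1)!$. The $M$-fold integral of
Ref.~\cite{GST18} is thereby reduced to a Pfaffian.

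Finally, we evaluate all the finite moments for $\beta=2$. Let $\chi_\lambda$ be
the Schur polynomial of a partition of $n$ that fits in the $M\times M$ square,
and $d_\lambda$ the dimension of the corresponding representation of the
symmetric group. Delete from the Frobenius coordinates of $\lambda$ the numbers
common to both lists, and call the remaining ones $a_1,\ldots,a_k$ and
$b_1,\ldots,b_k$. With $e_\nu=\nu(\nu+1)$, the result is
\begin{equation}\label{Schur}
\langle\chi_\lambda(Q)\rangle=\frac{d_\lambda}{n!}\,
\frac{\det\bigl[(e_{a_i}-e_{b_j})^{-1}+\frac12I_{a_ib_j}\bigr]_{i,j=1}^k}
{\det\bigl[(e_{a_i}-e_{b_j})^{-1}\bigr]_{i,j=1}^k}\,,
\end{equation}
where empty determinants equal one, and
\begin{equation}\label{I}
I_{ab}=\Bigl[\!\!\Bigl[\frac{P_a(y)P_b(x)}{y-x}\Bigr]\!\!\Bigr]\,,\qquad
[\![f]\!]=\int_1^\infty\!dy\int_{-1}^1\!dx\,f(x,y)
\prod_{c=1}^M\frac{g_c+x}{g_c+y}\,.
\end{equation}
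The size of the determinants is at most $\sqrt n$, however large $M$ is.

For the proof, recall that $P_{-\nu-1}=P_\nu$. By Eq.~(\ref{Frob}), the degrees
of the Legendre functions in Eq.~(\ref{dets}) are obtained from $0,\ldots,M-1$
by replacing each $b_i$ with $a_i$. Since $a_i$ is already on this list, we
first use a noninteger degree $\nu_i$ and then let $\nu_i\to a_i$. Take distinct
$g_c$. In the determinant, $P_\nu$ may be replaced by the polynomial
$\sum_{b=0}^{M-1}\alpha_b(\nu)P_b(x)$ that agrees with it at the points
$x=g_c$. The Vandermonde determinant is treated in the same way by Lagrange
interpolation at $e_0,\ldots,e_{M-1}$. As $F_z=1$ for the unmodified list,
\begin{equation}\label{ratio}
F_z=\frac{\det[\alpha_{b_j}(\nu_i)]}
{\det\bigl[\Lambda(e_{\nu_i})/\{(e_{\nu_i}-e_{b_j})\Lambda'(e_{b_j})\}\bigr]}\,,
\qquad \Lambda(e)=\prod_{m=0}^{M-1}(e-e_m)\,.
\end{equation}
The coefficients $\alpha_b$ follow from two classical formulas,
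\begin{equation}
P_\nu(x)=-\frac{\sin\pi\nu}{\pi}\int_1^\infty\frac{P_\nu(y)\,dy}{y+x}\,,\qquad
\int_{-1}^1\!dx\,P_\nu(x)P_b(x)=\frac{2(-1)^b\sin\pi\nu}{\pi(e_\nu-e_b)}\,,
\end{equation}
the first being valid for $x>-1$ and $-1<\re\nu<0$. The polynomial
interpolating $1/(y+x)$ at the points $g_c$ is
$[1-\prod_c(g_c-x)/(g_c+y)]/(y+x)$. We insert it in the first formula, project
onto $P_b$, and change $x\to-x$ in the term containing the product. This gives
\begin{equation}\label{alpha}
\alpha_b(\nu)=(-1)^b(2b+1)\frac{\sin\pi\nu}{\pi}
\Bigl[\frac{1}{e_\nu-e_b}+\frac12I_{\nu b}\Bigr]\,.
\end{equation}
The integral $I_{\nu b}$ converges for $-1<\re\nu<M$, so Eq.~(\ref{alpha})
extends analytically to this strip, which contains all the $a_i$.

At an integer $0\le m\le M-1$, the derivative of $\Lambda(e_\nu)$ with respect
to $\nu$ is $(2m+1)\Lambda'(e_m)=(-1)^{M-1-m}\omega_m$, where
$\omega_m=(M+m)!\,(M-1-m)!$. The limit $\nu_i\to a_i$ of Eq.~(\ref{ratio}) is
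therefore $\prod_i\omega_{b_i}/\omega_{a_i}$ times the ratio of determinants in
Eq.~(\ref{Schur}). On the other hand, the hook-content formula gives the ideal
moment (cf. Ref.~\cite{N15})
\begin{equation}
\chi_\lambda(1)\,G(z)=\frac{d_\lambda}{n!}\prod_{(i,j)\in\lambda}
\frac{M+j-i}{M-j+i}=\frac{d_\lambda}{n!}\prod_{i=1}^k
\frac{\omega_{a_i}}{\omega_{b_i}}\,.
\end{equation}
The factors $\omega$ cancel in the product, and Eq.~(\ref{Schur}) follows. It
extends to coinciding $g_c$ by continuity.

The moments of the Wigner time delay are now given by
$\langle t^n\rangle=\sum_{|\lambda|=n}d_\lambda\langle\chi_\lambda(Q)\rangle$
for $n\le M$; the higher ones diverge. Since $k\ge2$ requires $n\ge8$, each of
the first seven moments involves only one double integral. One finds
$\langle t\rangle=1$ and
\begin{eqnarray}
\langle(t-1)^2\rangle&=&\tfrac12\,[\![1]\!]\,,\nonumber\\
\langle(t-1)^3\rangle&=&\tfrac34\,[\![x+y-2]\!]\,,\label{central}\\
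\langle(t-1)^4\rangle&=&\tfrac18\,
[\![5(x-1)^2+14(x-1)(y-1)+5(y-1)^2]\!]\,.\nonumber
\end{eqnarray}
These formulas can be checked against results obtained by other methods. For
equal couplings the first line gives $2[1-(1-T)^{M+1}]/[T^2(M^2-1)]$, the
variance found by supersymmetry \cite{FS97}. At ideal coupling the other two
give $24/[(M^2-1)(M^2-4)]$ and $12(M^2+41)/[(M^2-1)(M^2-4)(M^2-9)]$, in
agreement with the cumulants of Mezzadri and Simm \cite{MS13}.

In conclusion, arbitrary channel couplings enter the statistics of the proper
delay times through a single spherical function, Eq.~(\ref{main}). The harmonic
analysis we used is classical. To our knowledge, the identification (\ref{HC})
of the coupling factor is new, as are its consequences: the sum rules
(\ref{sumrule}), the weak-coupling law (\ref{weak}), and, for broken TRS, the
distributions (\ref{jpdf}) and (\ref{Pf}) and the moments (\ref{Schur}). For
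$\beta=1,4$ the reduction is equally exact, but we have not obtained
determinantal or Pfaffian forms in these classes. Partial time delays for
inequivalent channels are not functions of the spectrum of $Q$, and remain
outside the present treatment.

\end{document}
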